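# A short proof of the Joshi–Spallone spinoriality criterion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Joshi and Spallone showed that the trace of the Casimir element decides whether an orthogonal representation of a simple algebraic group lifts to the spin group. Their proof differentiates the Weyl character formula. We give a short proof that uses no characters or highest weights. It rests on the congruence $b^2\equiv b \pmod 2$ and on the proportionality of invariant forms on a simple Lie algebra. It also gives their criterion for general connected reductive groups.

## 1. The theorem

Let $G$ be a connected reductive group over a field $F$ of characteristic $0$. Let $\varphi:G\to \mathrm{SO}(V)$ be an orthogonal representation over $F$. It is *spinorial* if it lifts to an $F$-homomorphism $G\to\mathrm{Spin}(V)$.

As in [JS20], Lie algebras, tori and cocharacters are taken over the algebraic closure $\bar F$. Let $\mathfrak g$ be the Lie algebra of $G$, with Killing form $\kappa$, and let $T$ be a maximal torus. We identify a cocharacter $\nu\in X_*(T)$ with its derivative $d\nu(1)\in\mathfrak g$. We write $|x|^2=\kappa(x,x)$, so that
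$$|\nu|^2=\sum_{\alpha\text{ root}}\langle\alpha,\nu\rangle^2\in2\mathbb Z .$$
Fix cocharacters $\underline\nu=\{\nu_1,\dots,\nu_r\}$ whose images generate $\pi_1(G)=X_*(T)/\langle\text{coroots}\rangle$, and put
$$p(\underline\nu)=\tfrac12\gcd\bigl(|\nu_1|^2,\dots,|\nu_r|^2\bigr).$$
If $\mathfrak g$ is semisimple, its Casimir element is $C=\sum_a x_ay_a$, where $(x_a)$ and $(y_a)$ are $\kappa$-dual bases of $\mathfrak g$.

**Theorem 1** ([JS20, Theorem 1]). *Suppose that $\mathfrak g$ is simple. Then*
$$p(\underline\nu)\cdot\frac{\operatorname{tr}(C,V)}{\dim\mathfrak g}$$
*is an integer, and $\varphi$ is spinorial if and only if this integer is even.*

### Previous proofs

There is a classical criterion in terms of weights: $\varphi$ is spinorial if and only if, for each $\nu\in\underline\nu$, the positive weights of $\nu$ on $V$ have even sum. See [Bo, Ch. IX, §8, Exercise 7], [PR, Lemma 3] and [Sch, §4]. Theorem 1 gives this parity in closed form. I know of two proofs.

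* **The original proof** [JS20, §§3–6, 14] replaces the sum by a second derivative of the character. For irreducible $V$ it computes this derivative by differentiating the Weyl character formula $N+2$ times, where $N$ is the number of positive roots. It evaluates the result using anti-invariant polynomials, the Weyl dimension formula and the Freudenthal–de Vries strange formula. Reducible representations and descent to $F$ are then treated separately.

* **A second derivation**, over $\mathbb C$, is in [JS26, §8.4]. It shows that $\varphi$ is spinorial if and only if its second Chern class, restricted to $T$, is divisible by $2$. The formula for that class again comes from the Weyl character formula, and it quotes the main computation of the first proof, [JS20, Proposition 5].

### What is new

The contribution of this note is a proof that removes that computation. The quantity computed there is the value at $\nu$ of $x\mapsto\frac12\operatorname{tr}(x^2,V)$. Regarded on all of $\mathfrak g$, rather than on a Cartan subalgebra, this is an invariant quadratic form, and a few lines of linear algebra determine it. The proof treats all $V$ at once and needs no separate Galois descent argument.

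The individual ingredients are known. The fibre product in Lemma 1 is also used in [JS20, Proposition 1]. Lemma 2 combines the classical weight criterion with a congruence equivalent to [JS20, Proposition 3]. Lemma 3 is Dynkin's index formula [Dy, Theorem 2.5], with its standard proof. That formula is quoted in [JS20, §7], but only to restate Theorem 1 after it has been proved. All three lemmas are proved in full below.

## 2. Background

Besides the nondegeneracy of the Killing form of a simple Lie algebra, we use two textbook facts.

**(A) The spin group** [KMRT, §23]. Let $\mathrm{Cl}(V)$ be the Clifford algebra, with relations $vw+wv=(v,w)$. Let $s\mapsto s^*$ be its anti-automorphism fixing $V$ pointwise. Then $\mathrm{Spin}(V)$ is the algebraic group of even elements $s$ with $ss^*=1$ and $sVs^{-1}=V$. The formula $\rho(s)v=svs^{-1}$ defines a surjection of algebraic groups $\rho:\mathrm{Spin}(V)\to\mathrm{SO}(V)$ with kernel $\{\pm1\}$.

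**(B) Central isogenies** [Sp, 7.6.4 and §9.6]. Let $\pi:H\to G$ be a surjection of connected linear algebraic groups over $\bar F$ with finite central kernel. Then $H$ is reductive, $\pi^{-1}(T)$ is a maximal torus of $H$, and $\pi$ maps the coroots of $H$ onto those of $G$. (The reasons are that every maximal torus of $H$ contains the centre, and that $d\pi$ is an isomorphism.)

## 3. The proof

For $x\in\mathfrak g$, acting on $V_{\bar F}$ through $d\varphi$, put
$$q_V(x)=\tfrac12\operatorname{tr}(x^2,V).$$
The first two lemmas hold for every connected reductive $G$.

**Lemma 1.** *The representation $\varphi$ is spinorial if and only if each $\varphi\circ\nu_i$ lifts to a cocharacter of $\mathrm{Spin}(V)$.*

*Proof.* Let $H$ be the identity component of the $F$-group
$$\{(g,s)\in G\times\mathrm{Spin}(V):\ \varphi(g)=\rho(s)\}.$$
The projection $\pi:H\to G$ is surjective, with central kernel of order at most $2$. If $\pi$ is an isomorphism, the second coordinate of $\pi^{-1}$ lifts $\varphi$. Conversely, the graph of a lift is a closed connected subgroup of full dimension, so it equals $H$. Thus $\varphi$ is spinorial exactly when $\pi$ is an isomorphism. This can be tested over $\bar F$.

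By (B), $S=\pi^{-1}(T)$ is a torus, and it contains $\ker\pi$. So $\pi$ is an isomorphism if and only if $S\to T$ is, that is, if and only if $L=\pi\circ X_*(S)$ equals $X_*(T)$. By (B), the subgroup $L$ contains the coroots. Hence $L=X_*(T)$ if and only if every $\nu_i$ lies in $L$.

Finally, since $\mathbb G_m$ is connected, a cocharacter of $S$ is the same thing as a cocharacter $\nu$ of $T$ together with a lift of $\varphi\circ\nu$. ∎

**Lemma 2.** *For $\nu\in X_*(T)$, the number $q_V(\nu)$ is an integer. It is even if and only if $\varphi\circ\nu$ lifts to $\mathrm{Spin}(V)$.*

*Proof.* Work over $\bar F$. Write $V=\bigoplus_{b\in\mathbb Z}V(b)$, where $\nu(t)$ acts on $V(b)$ by $t^b$. The spaces $V(b)$ and $V(b')$ are orthogonal unless $b+b'=0$. Choose a basis $e_1,\dots,e_n$ of $\bigoplus_{b>0}V(b)$ with $e_j\in V(b_j)$. Let $f_j\in V(-b_j)$ be the dual basis of $\bigoplus_{b<0}V(b)$. Then
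$$q_V(\nu)=\sum_j b_j^2\equiv\sum_j b_j\pmod 2. \tag{1}$$

In $\mathrm{Cl}(V)$ we have $e_j^2=f_j^2=0$ and $e_jf_j+f_je_j=1$, so $e_jf_j$ and $f_je_j$ are complementary idempotents. Hence
$$c_j(t)=t\,e_jf_j+t^{-1}f_je_j$$
is multiplicative in $t$, with $c_j(t)^*=c_j(t)^{-1}$ and $c_j(-1)=-1$. Conjugation by $c_j(t)$ multiplies $e_j$ by $t^2$, multiplies $f_j$ by $t^{-2}$, and fixes every vector orthogonal to both. So the $c_j$ are commuting cocharacters of $\mathrm{Spin}(V)$. By (1), the cocharacter $c(t)=\prod_jc_j(t^{b_j})$ satisfies
$$\rho(c(t))=\varphi(\nu(t^2)),\qquad c(-1)=(-1)^{q_V(\nu)}.$$

If $c(-1)=1$, then $c(t)=\eta(t^2)$ for a cocharacter $\eta$, and $\eta$ lifts $\varphi\circ\nu$. Conversely, if $\eta$ is a lift, then $t\mapsto c(t)\eta(t^2)^{-1}$ maps the connected variety $\mathbb G_m$ to $\{\pm1\}$. It is therefore identically $1$, and $c(-1)=\eta(1)=1$. ∎

**Lemma 3.** *Let $V$ be a finite-dimensional module for a simple Lie algebra $\mathfrak g$ over $\bar F$. Then*
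$$\operatorname{tr}(xy,V)=\tau\,\kappa(x,y)\quad\text{for all }x,y\in\mathfrak g,\qquad\text{where }\ \tau=\frac{\operatorname{tr}(C,V)}{\dim\mathfrak g}.$$

*Proof.* The symmetric form $B(x,y)=\operatorname{tr}(xy,V)$ is invariant, meaning that $B([x,y],w)=B(x,[y,w])$. So is $\kappa$. Since $\kappa$ is nondegenerate, there is $\tau\in\bar F$ with $\det(B-\tau\kappa)=0$. The radical of $B-\tau\kappa$ is then a nonzero ideal, so $B=\tau\kappa$. Summing over dual bases gives
$$\operatorname{tr}(C,V)=\sum_aB(x_a,y_a)=\tau\dim\mathfrak g.\qquad∎$$

**Proof of Theorem 1.** By Lemmas 1 and 2, $\varphi$ is spinorial if and only if all the integers $q_V(\nu_i)$ are even. By Lemma 3, $q_V(\nu_i)=\tau|\nu_i|^2/2$. Therefore
$$\mathbb Z\,q_V(\nu_1)+\dots+\mathbb Z\,q_V(\nu_r)=\mathbb Z\,p(\underline\nu)\,\tau .$$
So $p(\underline\nu)\tau$ is an integer, and it is even exactly when all the $q_V(\nu_i)$ are even. ∎

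## 4. The other general criteria of [JS20]

This section is not needed for Theorem 1. It shows that the shorter method loses no generality.

### Reductive groups

Write $\mathfrak g=\mathfrak z\oplus\mathfrak g^1\oplus\dots\oplus\mathfrak g^\ell$, with $\mathfrak z$ the centre and each $\mathfrak g^i$ simple. Write $\nu=\nu^z+\sum_i\nu^i$ accordingly, and let $C^i$ be the Casimir element of $\mathfrak g^i$.

**Theorem 2.** *An orthogonal representation $V$ of a connected reductive group is spinorial if and only if, for each $\nu\in\underline\nu$, the integer*
$$q_V(\nu)=q_V(\nu^z)+\sum_i\frac{|\nu^i|^2}{2}\cdot\frac{\operatorname{tr}(C^i,V)}{\dim\mathfrak g^i}\tag{2}$$
*is even.*

*Proof.* By Lemmas 1 and 2, only the identity (2) needs proof. If $x,y\in\mathfrak g^i$ and $w$ lies in another summand, then $B([x,y],w)=B(x,[y,w])=0$. Since $\mathfrak g^i=[\mathfrak g^i,\mathfrak g^i]$, the summands are pairwise $B$-orthogonal. Now apply Lemma 3 to each $\mathfrak g^i$. ∎

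To express this through highest weights, work over $\bar F$ and let $V_\lambda$ be irreducible of highest weight $\lambda$. By Schur's lemma, $\mathfrak z$ acts on $V_\lambda$ by scalars, and $C^i$ acts by a scalar $\chi_\lambda(C^i)$. If $V_\lambda$ is orthogonal, then $\mathfrak z$ acts by skew-adjoint scalars, hence by zero. So (2) becomes
$$q_{V_\lambda}(\nu)=\dim V_\lambda\sum_i\frac{|\nu^i|^2}{2}\cdot\frac{\chi_\lambda(C^i)}{\dim\mathfrak g^i}.\tag{3}$$
For any irreducible $V_\gamma$, the eigenvalues of $\nu$ are integers, and $[\mathfrak g,\mathfrak g]$ acts with trace zero. Hence
$$q_{V_\gamma\oplus V_\gamma^\vee}(\nu)=\operatorname{tr}(\nu^2,V_\gamma)\equiv\operatorname{tr}(\nu,V_\gamma)=\langle\gamma,\nu^z\rangle\dim V_\gamma\pmod2.\tag{4}$$

Formula (4) gives [JS20, Theorem 3]. Since $q_V$ is additive in $V$, we also obtain the general criterion of [JS20, §6.2]. Namely, let $V=\bigoplus_jV_{\lambda_j}\oplus\bigoplus_k(V_{\gamma_k}\oplus V_{\gamma_k}^\vee)$ with each $V_{\lambda_j}$ orthogonal. Then $V$ is spinorial if and only if
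$$\sum_k\langle\gamma_k,\nu^z\rangle\dim V_{\gamma_k}+\sum_i\frac{|\nu^i|^2}{2}\sum_j\frac{\dim V_{\lambda_j}\,\chi_{\lambda_j}(C^i)}{\dim\mathfrak g^i}$$
is even for every $\nu\in\underline\nu$.

### Simplicity over $F$ suffices

Theorem 1 remains true if the Lie algebra of $G$ is only assumed simple over $F$. In that case $\mathfrak z=0$, and $\mathrm{Gal}(\bar F/F)$ permutes the $\mathfrak g^i$ transitively. So the numbers $\tau_i=\operatorname{tr}(C^i,V)/\dim\mathfrak g^i$ are Galois conjugate. They are rational, by Lemma 3 with $x=y$ a coroot. Hence they are equal, and since $C=\sum_i C^i$, their common value is $\tau=\operatorname{tr}(C,V)/\dim\mathfrak g$. Now (2) gives $q_V(\nu)=\tau|\nu|^2/2$, and the proof of Theorem 1 applies unchanged.

### The Dynkin index

Let $\mathfrak g$ be simple, with dual Coxeter number $\check h$. The Dynkin index is defined by $B=\operatorname{dyn}(\varphi)\cdot\kappa/(2\check h)$, so $\tau=\operatorname{dyn}(\varphi)/(2\check h)$. Thus $\varphi$ is spinorial if and only if $p(\underline\nu)\operatorname{dyn}(\varphi)/(2\check h)$ is even. This is [JS20, Corollary 1].

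### Periodicity

The following statement contains [JS20, Theorem 2].

**Corollary.** *Let $F=\bar F$. There is $m\ge1$ with the following property. If $V_\lambda$ and $V_\mu$ are orthogonal and $\lambda-\mu\in2^mX^*(T)$, then $V_\lambda$ is spinorial if and only if $V_\mu$ is.*

*Proof.* Here only, we use the Weyl dimension formula and the Casimir eigenvalue formula $\chi_\lambda(C^i)=(\lambda^i,\lambda^i+2\delta^i)$. In the latter, $\lambda^i$ is the $\mathfrak g^i$-component of $\lambda$, the weight $\delta^i$ is half the sum of the positive roots of $\mathfrak g^i$, and the form is dual to $\kappa$.

These formulas show that the right side of (3) is a polynomial $P_\nu(\lambda)$ with rational coefficients, in coordinates given by a basis of $X^*(T)$. Let $D$ be a common denominator for the coefficients of all $P_\nu$ with $\nu\in\underline\nu$, and choose $m$ with $2^m\nmid D$. For $\lambda,\mu$ as in the statement, $2^m$ divides $D\,(P_\nu(\lambda)-P_\nu(\mu))$. So the integer $P_\nu(\lambda)-P_\nu(\mu)$ is even. Now apply Theorem 2. ∎
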